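# A short proof of the prescribed-energy theorem for the 3D Navier–Stokes equations with linear multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkemeier proved that the three-dimensional Navier–Stokes equations with linear multiplicative noise have probabilistically strong solutions in $C_tH^\gamma$ with prescribed kinetic energy, up to an arbitrarily large stopping time. We give a short, self-contained proof of a slightly stronger statement. A change of time reduces it to a deterministic theorem, which follows from one perturbation lemma and an iteration on the velocity alone. No result from convex integration is quoted.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with Lebesgue measure normalised to total mass one. Let $B$ be a real Brownian motion with natural filtration $(\mathcal F_t)$. We consider

$$du+\big(\operatorname{div}(u\otimes u)+\nabla P\big)\,dt=\nu_0\Delta u\,dt+u\,dB,\qquad \operatorname{div}u=0. \tag{1}$$

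Hölder norms include the supremum norm. We discard a null set so that every path of $B$ is locally Hölder of every order below $1/2$. For $0<\iota<1/2$, the process $t\mapsto\|B\|_{C^\iota[0,t]}$ is then continuous, adapted, and starts at zero. Hence, for $L>0$,

$$\tau=\inf\{t>0:|B_t|\ge L\}\wedge\inf\{t>0:\|B\|_{C^\iota[0,t]}\ge L\}\wedge L$$

is a strictly positive stopping time.

A *solution on $[0,\tau]$* is a weakly divergence-free process $u$ such that $u(\cdot\wedge\tau)$ is adapted and continuous in $L^2$, and

$$d\langle u,\varphi\rangle=\big(\langle u\otimes u,\nabla\varphi\rangle+\nu_0\langle u,\Delta\varphi\rangle\big)\,dt+\langle u,\varphi\rangle\,dB\quad\text{on }[0,\tau] \tag{2}$$

for every smooth divergence-free $\varphi$. Such a solution is probabilistically strong and analytically weak.

**Theorem 1.** *Let $\nu_0\in\mathbb R$, $L>0$, $M\ge1$ and $0<\alpha\le\iota<1/2$, and put $\gamma=10^{-9}\alpha^2$. To each $e:[0,L]\to[1/M,\infty)$ with $\|e\|_{C^\alpha}\le M$ one can assign a solution $u_e$ of (1) on $[0,\tau]$ such that:*

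1. *$u_e\in C([0,\tau];H^\gamma)$, and $\sup_{t\le\tau}\|u_e(t)\|_{H^\gamma}$ is bounded by a deterministic constant;*
2. *$\|u_e(t)\|_{L^2}^2=e(t)$ for all $t\in[0,\tau]$;*
3. *$u_e(0)$ is deterministic;*
4. *if $e_1=e_2$ on $[0,T]$ for some $T\in[0,L]$, then $u_{e_1}=u_{e_2}$ on $[0,T\wedge\tau]$.*

In particular, two energies that agree only at $t=0$ give distinct solutions with the same initial value.

Berkemeier's theorem [B, Theorem 1.2] gives these conclusions, for some $\gamma>0$, when $\nu_0=1$, $\iota\in(1/3,1/2)$ and $e\in C^1$ satisfies $4<\underline e\le e\le\bar e$ and $|e'|\le\tilde e$. To recover it, take $\alpha=1/3$ and choose $M$ in terms of $\underline e,\bar e,\tilde e$. Our normalisation of the measure only divides $e$ by $(2\pi)^3$.

We deduce Theorem 1 from a deterministic statement. Call a map between functions of time *causal* if, for every $T$, inputs that agree on $(-\infty,T]$ have outputs that agree on $(-\infty,T]$.

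**Theorem 2.** *Let $\alpha\in(0,1)$, $K\ge1$ and $\gamma=10^{-9}\alpha^2$. Let $\mathcal D$ be the set of pairs $(\nu,E)$ of real functions on $\mathbb R$ with*

$$\|\nu\|_{C^\alpha}\le K,\qquad \|E\|_{C^\alpha}\le K,\qquad E\ge1/K.$$

*There is a causal map $S:\mathcal D\to C(\mathbb R;H^\gamma)$, continuous for locally uniform convergence on both sides, with the following properties. The field $v=S(\nu,E)$ is divergence-free. For all $t$ it satisfies $\|v(t)\|_{H^\gamma}\le C(\alpha,K)$ and $\|v(t)\|_{L^2}^2=E(t)$. For every smooth divergence-free $\varphi$,*

$$\frac d{dt}\langle v,\varphi\rangle=\langle v\otimes v,\nabla\varphi\rangle+\nu(t)\langle v,\Delta\varphi\rangle. \tag{3}$$

### 1.2 Previous work

Convex integration was brought to fluid dynamics by De Lellis and Székelyhidi; see [DS]. Buckmaster and Vicol [BV1] constructed deterministic Navier–Stokes solutions in $C_tH^\gamma$ with prescribed smooth energy. Their construction was simplified by the intermittent jets of Buckmaster, Colombo and Vicol [BCV]; see [BV2, §7]. Burczak, Modena and Székelyhidi [BMS] gave a related construction in $C_tL^2\cap C_tW^{1,s}$ for $s<6/5$.

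Hofmanová, Zhu and Zhu adapted jets to stochastic equations, including (1), in [HZZ1]. They prescribed the energy for additive noise in [HZZ2]. Berkemeier's proof builds on these two papers, and it is the only proof of the multiplicative-noise theorem that I know. Later constructions pursue other goals, such as prescribed initial data with additive noise [CZZ] and higher integrability of the gradient in the deterministic case [NW].

### 1.3 What is new

The contribution is the proof. It keeps the cancellation mechanism of intermittent jets and removes most of the machinery around it.

- **The iteration contains no noise.** A change of time turns the noise into a variable viscosity. Adaptedness, the deterministic initial value and consistency all follow from the causality of one continuous map.
- **Only the velocity is iterated.** The stress is a fixed function of the velocity. There is no pressure to track. The new stress and the new energy error are read off from two identities.
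- **Only six square roots are mollified.** We take the square root before mollifying, and we never mollify the equation. This removes the commutator error, the smooth geometric lemma and the higher-order chain-rule estimates [B, Lemmas 3.1–3.3, Proposition 3.7].
- **The perturbation is one formula, and its residual is estimated in one negative Sobolev norm.** Averaging over period cubes replaces the frequency projections, the decorrelation lemma and the commutator lemma [B, Lemmas 2.3–2.5, A.3, A.4]. The jets may collide, so the disjoint-tubes lemma [B, Lemma A.2] is not needed either.
- **There is one large parameter.** It replaces the system of inequalities in [B, §3.1].

As by-products, the energy need only be positive and Hölder, the restriction $\iota>1/3$ disappears, and $\gamma$ is explicit.

Several ideas are borrowed, and are proved here in the form used. The temporal corrector comes from [BV1]. Our building blocks are the jets of [BCV] at the scales of [BV2, §7]. Restoring incompressibility by the Leray projection and using a symmetric antidivergence go back to [DS]. Averaging over cubes is in the spirit of [MS, BMS], and overlapping blocks are tolerated in [CL]. One-sided mollification is used for adaptedness in [HZZ1]. Chiodaroli, Feireisl and Flandoli [CFF] used a change of time of the same kind for the Euler system.

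## 2. Notation and standard facts

The norms $\|\cdot\|_s=\|\cdot\|_{L^s}$ and all Sobolev norms are taken in $x$. Estimates in these norms hold uniformly in $t\in\mathbb R$. For functions of $(t,x)$, the norms $C^k$ and $C^\alpha$ are taken in both variables. A bare $\int$ is an integral over $\mathbb T^3$. We write $\partial_\xi=\xi\cdot\nabla$, $(\nabla w)_{ij}=\partial_jw_i$ and $(\operatorname{div}Q)_i=\sum_j\partial_jQ_{ij}$.

Besides Poincaré's inequality and Itô's formula, we use two textbook facts.

- The operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^s(\mathbb T^3)$ for $1<s<\infty$ [SW, Chapters VI–VII]. Here $\Delta^{-1}$ is zero on constants.
- Morrey's embedding gives $W^{1,32}(\mathbb T^3)\subset C^{1/2}(\mathbb T^3)$ [E, §5.6].

For a vector field $F$, define

$$\mathbb PF=F-\int F-\nabla\Delta^{-1}\operatorname{div}F,\qquad \mathcal RF=\nabla\Delta^{-1}\mathbb PF+(\nabla\Delta^{-1}\mathbb PF)^{\mathsf T}.$$

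Thus $\mathbb P$ projects onto divergence-free fields of mean zero. The matrix $\mathcal RF$ is symmetric and trace-free, and

$$\operatorname{div}\mathcal R=\mathbb P,\qquad \mathcal R\mathbb P=\mathcal R,\qquad \mathcal R\nabla=0. \tag{4}$$

Both operators commute with derivatives. For $1<s<\infty$, the operator $\mathbb P$ is bounded on $L^s$ and $W^{1,s}$, while $\mathcal R$ and its adjoint are bounded from $L^s$ to $W^{1,s}$.

Fix $p=32/31$, the exponent dual to $32$, and let

$$\|f\|_*=\sup\{\langle f,\varphi\rangle:\|\varphi\|_{W^{1,32}}\le1\}$$

be the $W^{-1,p}$ norm. Directly from the definition,

$$\|f\|_*+\|\partial_jf\|_*\lesssim\|f\|_p,\qquad \|af\|_*\lesssim\|a\|_{C^1}\|f\|_*,\qquad \Big|\int f\Big|\le\|f\|_*. \tag{5}$$

Duality gives the first of the following bounds, and Morrey's embedding gives the other two:

$$\|\mathcal RF\|_p\lesssim\|F\|_*,\qquad \|\mathcal RF\|_\infty\lesssim\|F\|_\infty,\qquad \|\mathbb PF\|_\infty\lesssim\|F\|_\infty+\|\nabla F\|_\infty. \tag{6}$$

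Finally, let $\xi_1,\dots,\xi_6$ be the unit vectors

$$\tfrac1{\sqrt2}(1,\pm1,0),\qquad \tfrac1{\sqrt2}(1,0,\pm1),\qquad \tfrac1{\sqrt2}(0,1,\pm1).$$

Taking the sum and difference within each pair shows that the matrices $\xi_k\otimes\xi_k$ form a basis of the symmetric $3\times3$ matrices, and that $\sum_k\xi_k\otimes\xi_k=2I$.

## 3. The perturbation

Implicit constants in this section are absolute.

Complete each $\xi_k$ to an orthonormal basis $\xi_k,\eta_k,\zeta_k$. Fix a smooth function $\Phi$ supported in the unit ball of $\mathbb R^3$, with $\int_{\mathbb R^3}(\partial_2\Phi)^2\,dx=(2\pi)^3$. For an integer $n\ge1$, put $c=n^9$ and

$$\Phi_k(x)=n\,\Phi(n^5\xi_k\cdot x,\ n^7\eta_k\cdot x,\ n^7\zeta_k\cdot x),$$

$$G_k(t,x)=\sum_{y\in(2\pi/n)\mathbb Z^3}\Phi_k(x-y-ct\xi_k),\qquad g_k=\partial_{\eta_k}G_k.$$

So $g_k$ is a periodic array of thin needles moving along their long axis with speed $c$:

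$$(\partial_t+c\,\partial_{\xi_k})G_k=0,\qquad(\partial_t+c\,\partial_{\xi_k})g_k=0. \tag{7}$$

We omit the index $k$ when only one direction is involved.

**Lemma 3.** *For $j\ne k$ and $0\le i\le3$,*

$$\|g\|_{W^{1,p}}+\|\partial_tg\|_*+\|g^2-1\|_*+\|g_jg_k\|_p\lesssim n^{-1/2}, \tag{8}$$

$$\|g\|_{2p}\lesssim n^{1/4},\qquad \|G\|_{2p}+\|\partial_\xi G\|_{2p}\lesssim n^{-7/4},\qquad \|g\|_{C^i}\lesssim n^{8+14i}. \tag{9}$$

*Proof.* At each time, $G$ is supported in $n^3$ ellipsoids in $\mathbb T^3$, the needles, with semi-axes $n^{-5},n^{-7},n^{-7}$. Their centres are at least $2\pi/n$ apart, so they are disjoint. Their total volume is $\lesssim n^{-16}$. A function $f$ supported on them therefore satisfies

$$\|f\|_p\lesssim n^{-31/2}\|f\|_\infty,\qquad \|f\|_{2p}\lesssim n^{-31/4}\|f\|_\infty.$$

We have $|G|\lesssim n$. Each derivative $\partial_\xi$ costs a factor $n^5$, any spatial derivative costs at most $n^7$, and each $\partial_t$ costs $n^{14}$. This proves (9). It also gives $|g|+|\nabla g|+|\partial_tG|\lesssim n^{15}$. Since $\|\partial_tg\|_*\lesssim\|\partial_tG\|_p$, the first two terms of (8) are $\lesssim n^{-1/2}$.

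For the third term, divide $\mathbb T^3$ into $n^3$ period cubes of side $2\pi/n$. The average of $g^2$ over each cube is

$$(n/2\pi)^3\cdot n^{16}\cdot n^{-19}\int_{\mathbb R^3}(\partial_2\Phi)^2\,dx=1.$$

When testing $g^2-1$ against $\varphi$, we may therefore subtract from $\varphi$, on each cube, its value at the centre. Since $\|g^2-1\|_1\le2$, this gives

$$|\langle g^2-1,\varphi\rangle|\lesssim n^{-1/2}\|\varphi\|_{C^{1/2}}\lesssim n^{-1/2}\|\varphi\|_{W^{1,32}}.$$

For the last term, two needles can meet only if their centres are within $2n^{-5}$. As $4n^{-5}<2\pi/n$, each needle of $g_j$ meets at most one needle of $g_k$. Their intersection lies in two cylinders of radius $n^{-7}$ with the fixed non-parallel directions $\xi_j,\xi_k$, so its diameter is $\lesssim n^{-7}$. Thus $g_jg_k$ is supported on a set of volume $\lesssim n^{3-21}$, and $\|g_jg_k\|_p\lesssim n^{16-18/p}\le n^{-1}$. ∎

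**Lemma 4.** *Let $A\ge1$, and let $a_1,\dots,a_6$ be smooth functions on $\mathbb R\times\mathbb T^3$ with $\|a_k\|_{C^3}\le A$. Take $n=\lceil A^{10}\rceil$ and define*

$$w=\mathbb P\sum_{k=1}^6\Big(a_kg_k+\frac1c\,a_k^2(g_k^2-1)\Big)\xi_k,\qquad Q=\sum_{k=1}^6a_k^2\,\xi_k\otimes\xi_k. \tag{10}$$

*Then $\|w\|_{C^2}\lesssim A^{502}$, and*

$$\|w\|_{W^{1,p}}+\Big|\|w\|_2^2-\int\operatorname{tr}Q\Big|+\big\|\mathcal R\big(\partial_tw+\operatorname{div}(w\otimes w-Q)\big)\big\|_p\lesssim\frac1A. \tag{11}$$

*Proof.* Write $z_k=a_k^2(g_k^2-1)$ and $f_k=a_kg_k+z_k/c$, so that $w=\mathbb P\sum_kf_k\xi_k$. It suffices to bound each term of (11) by a constant times $A^4n^{-1/2}$.

*Size of $w$.* By (6) and (9),

$$\|w\|_{C^2}\lesssim\sum_k\|f_k\|_{C^3}\lesssim A^2n^{50}\lesssim A^{502}.$$

By (8) and $\|g\|_\infty\lesssim n^8$,

$$\|f\|_{W^{1,p}}\lesssim A\|g\|_{W^{1,p}}+A^2c^{-1}\big(1+\|g\|_\infty\|g\|_{W^{1,p}}\big)\lesssim A^2n^{-1/2}.$$

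This bounds the first term of (11).

*The product $w\otimes w$.* The field $V=\partial_\eta(aG)\,\xi-\partial_\xi(aG)\,\eta$ is divergence-free and has mean zero, so $\mathbb PV=V$. Therefore

$$\mathbb P(f\xi)-ag\xi=(\mathbb P-\mathrm{Id})(ag\xi-V)+c^{-1}\mathbb P(z\xi).$$

Here $ag\xi-V=\partial_\xi(aG)\,\eta-G(\partial_\eta a)\,\xi$. By (9),

$$\|ag\xi-V\|_{2p}\lesssim An^{-7/4},\qquad c^{-1}\|z\|_{2p}\lesssim A^2c^{-1}\big(1+\|g\|_\infty\|g\|_{2p}\big)\lesssim A^2n^{-3/4}.$$

So $W=\sum_ka_kg_k\xi_k$ satisfies $\|w-W\|_{2p}\lesssim A^2n^{-3/4}$ and $\|W\|_{2p}\lesssim An^{1/4}$. Hölder's inequality gives

$$\|w\otimes w-W\otimes W\|_p\lesssim A^4n^{-1/2}.$$

The terms of $W\otimes W$ with $j\ne k$ are $\lesssim A^2n^{-1/2}$ in $L^p$, by (8). Since $a_k^2g_k^2=a_k^2+z_k$, we obtain

$$w\otimes w-Q=\sum_kz_k\,\xi_k\otimes\xi_k+Z,\qquad\|Z\|_p\lesssim A^4n^{-1/2}. \tag{12}$$

*Energy.* By (5) and (8), $|\int z_k|\le\|z_k\|_*\lesssim A^2n^{-1/2}$. Integrating the trace of (12) now bounds the second term of (11).

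*Equation.* By (12) and $\mathcal R\mathbb P=\mathcal R$,

$$\mathcal R\big(\partial_tw+\operatorname{div}(w\otimes w-Q)\big)=\mathcal R\Big(\sum_k(\partial_tf_k+\partial_{\xi_k}z_k)\,\xi_k+\operatorname{div}Z\Big).$$

The operator $c^{-1}\partial_t+\partial_\xi$ annihilates $g$, by (7). This gives the key cancellation:

$$\partial_tf+\partial_\xi z=g\,\partial_ta+a\,\partial_tg+(g^2-1)\,(c^{-1}\partial_t+\partial_\xi)(a^2).$$

By (5) and (8), each term on the right has $\|\cdot\|_*$ norm $\lesssim A^2n^{-1/2}$. Also $\|\operatorname{div}Z\|_*\lesssim\|Z\|_p$. The first inequality of (6) now bounds the last term of (11). ∎

## 4. Proof of Theorem 2

Constants in this section depend only on $\alpha$ and $K$. In particular, they do not depend on $q$, on the data $(\nu,E)\in\mathcal D$, or on the parameter $m_0\ge2$. We take $m_0$ sufficiently large in terms of $\alpha$ and $K$. Put

$$b=10^4/\alpha,\qquad m_{q+1}=m_q^{\,b},\qquad E_q=\Big(1-\frac{m_0}{m_q}\Big)E.$$

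Then $E_0=0$, $E_q\to E$, and

$$\frac{m_0}{2Km_q}\le E_{q+1}-E_q\le\frac{Km_0}{m_q}. \tag{13}$$

The *stress* of a smooth field $v=\mathbb Pv$ is

$$R[v]=\mathcal R\big(\partial_tv+\operatorname{div}(v\otimes v)-\nu\Delta v\big).$$

We construct smooth fields $v_q=\mathbb Pv_q$ such that

$$\|v_q\|_{C^2}\le m_{q+1},\qquad \|R[v_q]\|_p+\big|\|v_q\|_2^2-E_q\big|\le\frac1{m_q}. \tag{14}$$

The field $v_0=0$ satisfies (14). Suppose $v_q$ has been constructed, and abbreviate $v=v_q$, $R=R[v_q]$ and $m=m_{q+1}$.

**Step 1: nonnegative coefficients.** Expand $R=\sum_kr_k\,\xi_k\otimes\xi_k$, let $|r|=\max_k|r_k|$, and set

$$h(t)=\frac16\big(E_{q+1}-\|v\|_2^2\big)-\int|r|,\qquad \rho_k=h+|r|-r_k.$$

By (13) and (14), $h\ge\big(m_0/(12K)-C\big)/m_q$. This is nonnegative for large $m_0$, so $\rho_k\ge0$. Since $\sum_k\xi_k\otimes\xi_k=2I$ and $\sum_kr_k=\operatorname{tr}R=0$,

$$\sum_k\rho_k\,\xi_k\otimes\xi_k=2(h+|r|)I-R,\qquad \sum_k\int\rho_k=E_{q+1}-\|v\|_2^2. \tag{15}$$

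We can also write

$$R=\mathcal R\big(\partial_tv+\operatorname{div}(v\otimes v)\big)-\nu\big(\nabla v+(\nabla v)^{\mathsf T}\big).$$

By (6) and (14), the first term is $\lesssim m^2$ in $C^1$, and the second is $\lesssim m$ in $C^\alpha$. Moreover, $t\mapsto\|v(t)\|_2^2$ is $\lesssim m^2$ in $C^1$, and $\|E_{q+1}\|_{C^\alpha}\le K$. Hence $\|\rho_k\|_{C^\alpha}\lesssim m^2$.

**Step 2: amplitudes.** Fix a smooth probability density $\chi$ on $\mathbb R\times\mathbb R^3$, supported in the part of the unit ball where $t>0$. Put

$$\ell=m^{-4/\alpha},\qquad\chi_\ell=\ell^{-4}\chi(\cdot/\ell),\qquad a_k=\chi_\ell*\sqrt{\rho_k}.$$

The value $a_k(t,x)$ is an average of $\sqrt{\rho_k}$ over the ball of radius $\ell$ about $(t,x)$. So $a_k(t,x)^2$ lies between the minimum and maximum of $\rho_k$ on that ball. Thus

$$\|a_k^2-\rho_k\|_\infty\lesssim m^2\ell^\alpha=m^{-2}. \tag{16}$$

Putting the derivatives on $\chi_\ell$ gives, for large $m_0$,

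$$\|a_k\|_{C^3}\le Cm\ell^{-3}\le A:=m^{14/\alpha}.$$

**Step 3: the next field.** Let $w$ and $Q$ be given by Lemma 4 for these $a_k$ and this $A$, and set $v_{q+1}=v+w$. Since $14\cdot502<10^4$, for large $m_0$ we have

$$\|v_{q+1}\|_{C^2}\le m+CA^{502}\le m^b=m_{q+2}.$$

Let $D=\sum_k(a_k^2-\rho_k)\,\xi_k\otimes\xi_k$. By (15), $R=D-Q+2(h+|r|)I$. By (4), the operator $\mathcal R\operatorname{div}$ fixes $R$ and annihilates scalar functions times $I$. So $R=\mathcal R\operatorname{div}(D-Q)$. Using this and the second identity in (15), we get

$$R[v_{q+1}]=\mathcal R\big(\partial_tw+\operatorname{div}(w\otimes w-Q)\big)+\mathcal R\operatorname{div}\big(D+v\otimes w+w\otimes v-\nu\nabla w\big),$$

$$\|v_{q+1}\|_2^2-E_{q+1}=\Big(\|w\|_2^2-\int\operatorname{tr}Q\Big)+\int\operatorname{tr}D+2\langle v,w\rangle.$$

The operator $\mathcal R\operatorname{div}$ is bounded on $L^p$, by (5) and (6). Therefore (11), (16), $\|v\|_\infty\le m$ and $|\nu|\le K$ give

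$$\|R[v_{q+1}]\|_p+\big|\|v_{q+1}\|_2^2-E_{q+1}\big|\lesssim m^{-2}+\frac mA\lesssim m^{-2}.$$

For large $m_0$ the left side is at most $1/m$. This proves (14) for $q+1$ and completes the induction. We now fix $m_0$.

**Step 4: convergence.** We have $\|w\|_2^2=\|v_{q+1}\|_2^2-\|v_q\|_2^2-2\langle v_q,w\rangle$ and $|\langle v_q,w\rangle|\lesssim m/A$. So (13) and (14) give

$$\|w\|_2^2\lesssim\frac{m_0}{m_q},\qquad\|w\|_{H^1}\lesssim m_{q+2}=m_q^{\,b^2}.$$

Since $\gamma b^2=1/10$, interpolation yields

$$\|v_{q+1}-v_q\|_{H^\gamma}\le\|w\|_2^{1-\gamma}\|w\|_{H^1}^\gamma\lesssim m_0^{1/2}m_q^{-1/4}.$$

This is summable. Hence $v_q$ converges in $H^\gamma$, uniformly in $t$ and in $(\nu,E)\in\mathcal D$. Define $S(\nu,E)$ to be the limit. It is continuous in time, divergence-free, and bounded in $H^\gamma$ by $C(\alpha,K)$. By (14), its energy is $E$.

The field $F_q=\partial_tv_q+\operatorname{div}(v_q\otimes v_q)-\nu\Delta v_q$ has mean zero. It therefore differs from $\mathbb PF_q=\operatorname{div}R[v_q]$ by a gradient. For smooth divergence-free $\varphi$ it follows that

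$$\langle F_q,\varphi\rangle=-\langle R[v_q],\nabla\varphi\rangle\longrightarrow0$$

uniformly in $t$. Integrating in time and letting $q\to\infty$ gives (3) in integrated form. The right side of (3) is continuous in time, so (3) holds at every time.

**Step 5: causality and continuity.** The numbers $m_q,\ell,A,n$, and hence the functions $g_k$, do not depend on $(\nu,E)$.

Suppose $v_q$ depends causally on $(\nu,E)$. Then so do $R[v_q]$ and $\rho_k$, because $\partial_tv_q$ can be computed as a left derivative. So does $a_k$, because $\chi$ is supported in $t>0$. So does $w$, because (10) determines $w(t)$ from the $a_k(t)$. By induction every $v_q$ is causal, and hence so is $S$.

Now let a sequence of data converge locally uniformly in $\mathcal D$. Suppose the corresponding $v_q$ converge locally uniformly with all derivatives, as is trivial for $q=0$. By (6), $R[v_q]$, $\rho_k$ and $\sqrt{\rho_k}$ converge locally uniformly. The convolutions $a_k$ then converge locally uniformly with all derivatives. By (10) and (6), so does $v_{q+1}$. Thus each $v_q$ depends continuously on the data, and so does their uniform limit $S$. ∎

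## 5. Proof of Theorem 1

Extend $e$ to $\mathbb R$ by its values at $0$ and $L$. Define

$$\Theta(t)=\exp\Big(B_{t\wedge\tau}-\frac{t\wedge\tau}2\Big)\quad(t\ge0),\qquad\Theta(t)=1\quad(t\le0).$$

Then $d\Theta=\Theta\,dB$ on $[0,\tau]$. By the definition of $\tau$ and since $\alpha\le\iota$, there is a deterministic $N=N(L)$ such that every path of $\Theta$ lies in

$$\mathcal X=\{\theta:\mathbb R\to[1/N,\infty)\ :\ \|\theta\|_{C^\alpha}\le N\}.$$

Give $\mathcal X$ the topology of locally uniform convergence. Its Borel $\sigma$-algebra is generated by the point evaluations.

**The change of time.** For $\theta\in\mathcal X$, the function $\sigma(t)=\int_0^t\theta(t')\,dt'$ is an increasing bijection of $\mathbb R$. Both $\sigma$ and $\sigma^{-1}$ are $N$-Lipschitz. Define $\nu$ and $E$ by

$$\nu\circ\sigma=\nu_0/\theta,\qquad E\circ\sigma=e/\theta^2.$$

Then $(\nu,E)\in\mathcal D$ for a constant $K$ depending only on $\nu_0,L,M,\alpha$. Take the map $S$ of Theorem 2 for this $K$, and set

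$$v=S(\nu,E),\qquad U(\theta,e)(t)=\theta(t)\,v(\sigma(t)).$$

The map $U$ has two properties.

**(i)** If two pairs $(\theta,e)$ agree on $(-\infty,T]$, where $T\ge0$, then so do their images under $U$. Indeed, the two functions $\sigma$ agree up to $T$, so the two pairs $(\nu,E)$ agree up to $\sigma(T)$, and $S$ is causal.

**(ii)** For fixed $e$ and $t$, the map $\theta\mapsto U(\theta,e)(t)$ is continuous from $\mathcal X$ to $H^\gamma$. Indeed, locally uniform convergence of $\theta$ implies that of $\sigma$, $\sigma^{-1}$, $\nu$ and $E$, and $S$ is continuous.

**The solution.** Put $u=u_e=U(\Theta,e)$. Assertion 1 follows from Theorem 2 and $\Theta\le N$. Assertion 2 holds because

$$\|u(t)\|_2^2=\Theta(t)^2E(\sigma(t))=e(t).$$

Assertion 4 follows from (i).

For $t\ge0$, the stopped path $\Theta(\cdot\wedge t)$ is an $\mathcal F_t$-measurable element of $\mathcal X$. By (i),

$$u(t)=U\big(\Theta(\cdot\wedge t),e\big)(t).$$

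By (ii), $u$ is adapted. Since $u$ is continuous, $u(\cdot\wedge\tau)$ is adapted too. At $t=0$ the formula gives $u(0)=U(1,e)(0)$, which is assertion 3.

It remains to check the equation. The field $u$ is divergence-free because $v$ is. For smooth divergence-free $\varphi$, put

$$Y(t)=\langle v(\sigma(t)),\varphi\rangle=\langle u(t),\varphi\rangle/\Theta(t).$$

This process is adapted. By (3) and $\sigma'=\Theta$, its paths are $C^1$ and

$$\Theta Y'=\Theta^2\,\big(\langle v\otimes v,\nabla\varphi\rangle+\nu\langle v,\Delta\varphi\rangle\big)\circ\sigma=\langle u\otimes u,\nabla\varphi\rangle+\nu_0\langle u,\Delta\varphi\rangle.$$

Itô's product rule gives $d(\Theta Y)=\Theta Y'\,dt+\Theta Y\,dB$ on $[0,\tau]$. Since $\Theta Y=\langle u,\varphi\rangle$, this is (2). ∎
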